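\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\h{\mathfrak{h}}
\def\b{\mathfrak{b}}
\def\l{\mathfrak{l}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathcal{R}}
\def\K{\mathcal{K}}
\def\RR{\mathbb{R}}
\def\JJ{\mathbb{J}}
\def\QQ{\mathbb{Q}}
\def\Tr{\operatorname{Tr}}
\def\wt{\operatorname{wt}}
\def\ch{\operatorname{ch}}
\def\ot{\otimes}
\def\hot{\,\widehat{\otimes}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A second trace formula for quantum intertwiners\\
and difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Etingof, Schiffmann and Varchenko, renormalized twisted
traces of intertwiners for a quantum affine algebra solve the
Macdonald-Ruijsenaars and qKZB equations and their duals, and are
symmetric in their two weights when the twist is trivial. We give a short
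proof for every diagram automorphism. We show that the trace function is
also a trace over a second space, on which the two weights exchange roles.
Each of the four systems then follows from the cyclic property of one of
the two traces. No radial part of a central element is computed.
\end{abstract}

\section{Introduction}

We begin with the theorem of \cite{ESV}. Take a product of intertwiners
between Verma modules over a quantum affine algebra, compose it with a
diagram automorphism $T$ and with $q^{2\lambda}$, and form the trace. After
renormalization one obtains a function $F_T(\lambda,\mu)$, where $\mu$
records the highest weight. The theorem says that $F_T$ satisfies the
Macdonald-Ruijsenaars (MR) and quantum Knizhnik-Zamolodchikov-Bernard
(qKZB) equations in $\lambda$, and dual equations of both kinds in $\mu$.
For $T=1$ it is moreover symmetric in $\lambda$ and $\mu$.

For proofs, \cite{ESV} refers to the finite type case \cite{EV,ES}. There
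the dual equations are the easier half, since intertwiners can be moved
around the trace. The MR equations are obtained from the radial parts of
the Drinfeld-Reshetikhin central elements. One evaluates traces with one
and with two inserted R-matrices, contracts the result through a chain of
antipode identities, and identifies a leftover operator with a ratio of
Weyl denominators. For $T\ne1$ the qKZB equations need a further
computation, as there is no symmetry to deduce them from. Sun \cite{S}
carried out the affine argument in full for $T=1$. De Clercq, Reshetikhin
and Stokman \cite{DRS} derived the dual equations graphically in finite
type for $T=1$. For the equations in $\lambda$ they use the symmetry
theorem of \cite{EV}, which rests on the radial part computation.

Our aim is to remove these computations. We write the normalized one-point
trace in two ways:
$$
\delta_T(\lambda)\Tr_{M}\big(\Phi^v q^{2\lambda}B\big)
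=\Tr_{I}\big(L^v(\lambda)H(\lambda)\big).
$$
On the left, $M$ is a Verma module and the intertwiner $\Phi^v$ depends on
$\mu$. On the right, $I$ is the graded dual of the positive part of the
quantum group, $H$ is diagonal, and $L^v$ does not depend on $\mu$. The
operators $L^v$ fuse by means of the $T$-twisted dynamical twist at
$\lambda$, just as the $\Phi^v$ fuse by means of the ordinary one at $\mu$.
This makes the equations in $\lambda$ as easy as their duals.

We take three things from the literature: the standard properties of the
universal R-matrix, the basic facts on generic Verma modules and their
intertwiners, and the dynamical twist (Theorem \ref{T:ESS}). They underlie
the definitions in \cite{ESV}, and none of them concerns traces. A few
formulas printed in \cite{ESV} need small corrections. We prove the
corrected statements and record each change in a remark.

Sections 2--4 contain the definitions and express the $N$-point function
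through the one-point function. Section 5 proves the second trace formula.
The theorem of \cite{ESV} consists of Theorems \ref{T:MR} and \ref{T:DMR}
(MR equations), Theorems \ref{T:KZB} and \ref{T:DKZB} (qKZB equations), and
Theorem \ref{T:sym} (symmetry).

We have not found the second trace formula in the literature, but its proof
uses a known device: carrying an R-matrix around a trace produces the ABRR
equation (\cite[Lemma 2.5]{EV}, \cite[Lemma 3.1]{ES}). The space $I$ is a
form of the Fock module of Kashiwara's $q$-boson algebra \cite{K}. Lemmas
\ref{L:Q} and \ref{L:sing} are versions of known facts (\cite{EV} and
\cite{FR,ABRR}, respectively). The arguments for the dual equations and for
the symmetry are adapted from \cite[Sections 3--5]{EV} and
\cite[Sections 5--6]{ES}. We prove all of these in full.

\section{Notations}

\subsection{The quantum affine algebra}

We use the conventions of \cite{ESV} and drop the tildes. Thus $\h$ is the
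Cartan subalgebra of an affine Lie algebra of type A, D or E, identified
with $\h^*$ by the invariant form, and $|x|^2=(x,x)$. The central element
$c$ and the principal gradation element $\rho$ satisfy
$(\rho,\alpha_i)=1$, $(\rho,\rho)=0$ and $(\rho,c)={\rm h}$, the Coxeter
number. The \emph{degree} of a weight vector $v$ is $(\rho,\wt v)$.

Let $0<|q|<1$. Let $U$ be the quantum affine algebra, with
$$
\Delta E_i=E_i\ot q^{\alpha_i}+1\ot E_i,\qquad
\Delta F_i=F_i\ot1+q^{-\alpha_i}\ot F_i,\qquad
S^2=\operatorname{Ad}q^{2\rho}.
$$
The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. Adjoining the $q^x$,
$x\in\h$, gives $U(\b_\pm)$. The R-matrix is
$\R=q^\Omega\sum_{\beta\ge0}\Theta_\beta$, where $\Omega\in\h\ot\h$ is
inverse to the form, $\Theta_\beta\in U^+[\beta]\ot U^-[-\beta]$ and
$\Theta_0=1$. It satisfies
$$
\R\Delta=\Delta^{op}\R,\quad \R^{12,3}=\R^{13}\R^{23},\quad
\R^{1,23}=\R^{13}\R^{12},\quad (S\ot S)\R=\R .
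$$
Let $M_\kappa$ be the Verma module with highest weight vector $x_\kappa$.
If $\R=\sum a_i\ot b_i$, the Casimir element $\sum S(b_i)a_iq^{-2\rho}$
acts on $M_\kappa$ by $q^{-(\kappa,\kappa+2\rho)}$ \cite{D}.

Fix an automorphism $T$ of the affine Dynkin diagram, and let $B$ be the
induced automorphism of $U$ and of $\h$. It preserves $\R$, $\rho$ and the
form. Put $\l=\h^B$ and write $x=x_\l+x_\perp$ according to
$\h=\l\oplus\l^\perp$. The operator $1-B$ is invertible on $\l^\perp$. The
$\l\ot\l$-component of $\Omega$ is denoted by $\Omega_\l$.

\subsection{Modules and formal series}\label{S:conv}

The two dynamical variables are $\lambda\in\l+\omega\rho/{\rm h}$ and
$\mu\in\h+k\rho/{\rm h}$, where $\omega$ and $k$ are indeterminates. Put
$$
s=q^{2\omega/{\rm h}},\qquad p=q^{2k/{\rm h}} .
$$
We work with formal series in $s^{-1}$ and $p^{-1}$, multiplied by formal
exponentials such as $q^{-2(\lambda,\mu)}$. The symbol $h^{(i)}$ stands for
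the weight in the $i$th tensor factor. \emph{In a shift of $\lambda$, only
the $\l$-component of a weight is used.}

The letters $V,W,V_i$ denote weight modules over $U$ that are finite
dimensional in each degree, or finite tensor products of such modules.
Duals are graded duals, taken factor by factor with the help of $S$. Tensor
factors keep their labels, and flips are omitted. Identities are understood
entry by entry in product bases.

Let $V^B$ be the space $V$ with $u\in U$ acting as $B^{-1}(u)$. The sum of
all twists of $V$ contains $V$ as a summand and carries an operator $B$
with $BuB^{-1}=B(u)$. So we may assume that $B$ acts on $V$. Then
$B^{-1}:V\to V^B$ is an isomorphism.

Call an operator \emph{universal} if, on vectors of given weights, each of
its series coefficients is given by an element of $U^{\ot n}$ that does not
depend on the modules. Universal operators commute with homomorphisms,
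including the braiding $\R^{12}:V_1\ot V_2\to V_2\ot V_1$. Each coefficient
changes degrees by a bounded amount. Hence a product of universal operators
and factors $(\R^{ab})^{\pm1}$ has well defined entries, provided that $a$
always precedes $b$ in one fixed order.

\section{Dynamical twists and R-matrices}

The following theorem is proved in \cite{ESS} and extended to Kac-Moody
algebras in \cite[Section 8]{ES}, by the method of \cite{ABRR,JKOS}.

\begin{theo}\label{T:ESS}
There is a unique $\l$-invariant series
$\JJ_T(\lambda)\in U(\b_-)\hot U(\b_+)$ whose degree zero part acts on
vectors of weights $\eta,\eta'$ by $q^{(\eta,(1-B)^{-1}\eta'_\perp)}$, and
which satisfies, on vectors of total $\l$-weight $\zeta$, the ABRR equation
\begin{equation}\label{abrrJ}
\R^{21}\big(\operatorname{Ad}(q^{2\lambda+\zeta}B)\ot1\big)\JJ_T(\lambda)
=\JJ_T(\lambda)\,q^{\Omega_\l}.
\end{equation}
It obeys the cocycle identity
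$\JJ_T^{12,3}(\lambda)\JJ_T^{12}(\lambda+h^{(3)})
=\JJ_T^{1,23}(\lambda)\JJ_T^{23}(\lambda)$.
\end{theo}

For $T=1$ the subscript is omitted. By uniqueness, $\JJ_T(\lambda)$ is
invariant under $B\ot B$, and $(B\ot B)\JJ(\mu)=\JJ(B\mu)$.

\medskip\noindent{\bf Remark.} The degree zero part is that of \cite{ES},
and it is forced by (\ref{abrrJ}). The exponent printed in \cite{ESV}
differs from it by $\Omega-\Omega_\l$.\medskip

It is easier to work with $\K_T=\R^{-1}\JJ_T^{21}\in U(\b_+)\hot U(\b_-)$.
Let $d$ be the operator $q^{|\lambda+h|^2-|\lambda|^2}B$. Using the
invariance of $\JJ_T$ and the Yang-Baxter equation, we rewrite Theorem
\ref{T:ESS} as
\begin{gather}
\R\,\K_T(\lambda)\,d_1=(q^{2\lambda+\zeta}B)_1\,\K_T(\lambda),
\label{abrr}\\
\K_T^{1,23}(\lambda)\,\K_T^{23}(\lambda+h^{(1)})
=\K_T^{12,3}(\lambda)\,\K_T^{12}(\lambda).\label{coc}
\end{gather}
The degree zero part of $\K_T$ acts on vectors of weights $\eta,\eta'$ by
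\begin{equation}\label{K0}
q^{((1-B)^{-1}\eta_\perp-\eta,\;\eta')}.
\end{equation}
By (\ref{abrr}), the part of degree $m$ is a power series in the
$q^{-2(\lambda,\alpha_i)}$ divisible by $s^{-m}$. So $\K_T^{\pm1}$ are
universal. They equal $1$ when either module is trivial. The dynamical
R-matrix is
$$
\RR_T=\JJ_T^{-1}\R^{21}\JJ_T^{21}=(\K_T^{21})^{-1}\R\,\K_T .
$$

\subsection{Several factors}

For a word $X$ in the labels of the factors, let $\K_T^X$ be the iterated
twist. It is $1$ for a single letter, and by (\ref{coc}) it is consistently
defined by
$$
\K_T^{XY}=\K_T^{X,Y}\K_T^{X|Y},\qquad
\K_T^{X|Y}(\lambda):=\K_T^X(\lambda)\,\K_T^Y(\lambda+h^{(X)}).
$$
Here a comma means that each word is treated as a single module. By
induction, the element
$\JJ_T^{1\ldots N}=\JJ_T^{1,2\ldots N}\cdots\JJ_T^{N-1,N}$ equals
$\K_T^{N\ldots1}$ followed by the braiding
$V_N\ot\cdots\ot V_1\to V_1\ot\cdots\ot V_N$.

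To an exchange $XabY\to XbaY$ of adjacent letters, attach the operator
$$
\RR_T^{ab}(\lambda+h^{(X)})=(\K_T^{XbaY})^{-1}\R^{ab}\K_T^{XabY}.
$$
Let $\RR_T^{[X,Y]}$ be the product of the operators attached to the
exchanges that turn $XY$ into $YX$. The product telescopes, so
\begin{equation}\label{block}
\RR_T^{[X,Y]}=(\K_T^{Y|X})^{-1}\,\RR_T^{X,Y}\,\K_T^{X|Y}.
\end{equation}

\subsection{Dual modules}

As in \cite{ESV}, put $\QQ(\mu)=m(S\ot1)\K(\mu)$, where $m$ is the
multiplication. This operator is universal, invertible and of weight zero,
and $B\QQ(\mu)B^{-1}=\QQ(B\mu)$. Label $V_j^*$ by $*j$, and set
$$
\mu_j=\mu+h^{(*1\ldots*j)},\qquad
\QQ^{1\ldots N}(\mu)=\prod_j\QQ(\mu_j)_{*j}.
$$

\begin{lem}\label{L:Q}
Let $V=V_N\ot\cdots\ot V_1$, and let $\top$ denote transposition. Then
\begin{equation}\label{Q1}
\QQ^{1\ldots N}(\mu)=\K^{N\ldots1}(\mu_N)^\top\;\QQ(\mu_N)_{V^*}\;
\K^{*1\ldots*N}(\mu).
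\end{equation}
For $N=2$ it follows that
\begin{equation}\label{Q2}
\RR^{12}(\mu_2)^\top=\QQ^{21}(\mu)\,\RR^{*1*2}(\mu)\,\QQ^{12}(\mu)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
By definition, $\K$ followed by the evaluation $W^*\ot W\to\C$ sends
$f\ot w$ to $\langle f,\QQ w\rangle$. Apply the $2N$-fold twist with
parameter $\mu_N$ to
$V_N^{**}\ot\cdots\ot V_1^{**}\ot V_1^*\ot\cdots\ot V_N^*$, and evaluate.
Evaluations are homomorphisms, so we may remove the pairs one at a time from
the middle. This gives the left side of (\ref{Q1}). Cutting the word in
half gives the right side, because $S^2\ot S^2$ fixes $\K$. For (\ref{Q2}),
transpose the definition of $\RR$, and use (\ref{Q1}) and
$(\R^{12})^\top=\R^{*1*2}$.
\end{proof}

\section{Intertwiners and their twisted traces}

\subsection{Intertwiners}

Let $\kappa\in\h-k\rho/{\rm h}$. This weight is generic, so $M_\kappa$ is
irreducible. For a weight vector $v\in V$ and $\kappa'=\kappa+\wt v$, there
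is a unique intertwiner $\Phi^v:M_{\kappa'}\to M_\kappa\hot V$ such that
$\Phi^vx_{\kappa'}$ has leading term $x_\kappa\ot v$ \cite{FR}. We label
the Verma factor by $M$.

\begin{lem}\label{L:sing}
The vector $\xi=\Phi^vx_{\kappa'}$ is the only solution of
\begin{equation}\label{sing}
\xi=q^{(\kappa,\kappa+2\rho)}\,\R^{VM}q_M^{-\kappa'-2\rho}\,\xi
\end{equation}
of weight $\kappa'$ with leading term $x_\kappa\ot v$. Moreover, on
$M_{-\mu-\rho}$ one has
\begin{equation}\label{fusPhi}
\Phi^v\Phi^w=\Phi^{\JJ(\mu)(v\ot w)}.
\end{equation}
\end{lem}

\begin{proof}
The algebra $U(\b_+)$ acts on $\xi$ by the character $\kappa'$. Hence
$(1\ot a)\xi=\sum\kappa'(a_{(2)})(S(a_{(1)})\ot1)\xi$ for $a\in U(\b_+)$.
Together with $\R^{12,3}=\R^{13}\R^{23}$, this gives
$$
\R^{VM}q_M^{-\kappa'-2\rho}\xi=\sum\big(b_iq^{-2\rho}S(a_i)\big)_M\,\xi
=\sum\big(S(b_i)a_iq^{-2\rho}\big)_M\,\xi,
$$
which is (\ref{sing}). The operator in (\ref{sing}) is triangular. Its
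diagonal entry on $M_\kappa[\kappa-\beta]$ is
$q^{2(\kappa+\rho,\beta)-|\beta|^2}$, which is not $1$ for $\beta\ne0$. This
proves uniqueness.

By (\ref{abrrJ}), the homogeneous components of $\JJ(\mu)$ are rational,
with denominators $1-q^{-2(\mu+h^{(2)},\beta)-|\beta|^2}$. So they can be
evaluated on $M_\kappa\ot V$, and (\ref{abrrJ}) says that
$\JJ(-\kappa'-\rho)(x_\kappa\ot v)$ solves (\ref{sing}). This vector is
therefore $\xi$. On the highest weight vector, (\ref{fusPhi}) is now the
cocycle identity applied to $x_\kappa\ot v\ot w$.
\end{proof}

\subsection{Trace functions}

From now on
$$
\kappa=-\mu-\rho,\qquad \nu=B\kappa-\kappa=\mu-B\mu,\qquad g=q^{2\lambda}B,
$$
where $B(ux_\kappa)=B(u)x_{B\kappa}$. Put
$\delta_T(\lambda)=\Tr_{M_{-\rho}}(g)^{-1}$. Define an operator
$\Psi^{V_1,\ldots,V_N}$ by
$$
\Psi(v_1\ot\cdots\ot v_N)=\Tr_{M_\kappa}(\Phi^{v_1}\cdots\Phi^{v_N}g)
$$
on vectors of total weight $\nu$, and by zero on other weight vectors. Its
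values have $\l$-weight zero. The renormalized trace function is
$$
F=F_T^{V_1,\ldots,V_N}(\lambda,\mu)
=\sum_v\varphi(v)\ot\QQ^{1\ldots N}(\mu)^{-1}v^*,\qquad
\varphi=\delta_T(\lambda)\,\JJ_T^{1\ldots N}(\lambda)^{-1}\Psi,
$$
where $v$ and $v^*$ run over dual product bases.

Write $G_V=\delta_T\Psi^V$ for the one-point function. Each order in
$s^{-1}$ involves finitely many components of $\JJ$, so $G_V$ is universal.
By (\ref{fusPhi}), $\delta_T\Psi=G\,\JJ^{1\ldots N}(B\mu)$. The braidings
contained in $\JJ_T^{1\ldots N}$ and $\JJ^{1\ldots N}$ commute with $G$ and
cancel. For $V=V_N\ot\cdots\ot V_1$ we obtain, using (\ref{Q1}) in the
second line,
\begin{gather}
\varphi=\K_T^{N\ldots1}(\lambda)^{-1}\,G_V\,\K^{N\ldots1}(B\mu),
\label{phi}\\
F_T^{V_1,\ldots,V_N}
=\big(\K_T^{N\ldots1}(\lambda)\ot\K^{*1\ldots*N}(\mu)\big)^{-1}F_T^V.
\label{red}
\end{gather}

\subsection{Spectral parameters}

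In \cite{ESV} the $V_i$ are finite dimensional modules of level zero, on
which $\rho$ does not act. This is the special case of our setting given by
the loop modules $V_i[z_i^{\pm1}]$. There the generators $E_a,F_a$ act by
$z_iE_a,z_i^{-1}F_a$, and $vz_i^m$ has weight $\wt v+mc/{\rm h}$, with
$\wt v$ orthogonal to $c$ and $\rho$. The dual module is the loop module
$V_i^*[\bar z_i^{\pm1}]$ in a new variable $\bar z_i$.

The element $c$ is orthogonal to all weights of level zero. Hence
intertwiners, twists and $\QQ$ are linear over the loop variables, and
\begin{equation}\label{loop}
F=F(z)\sum_{m_1+\cdots+m_N=0}z^m\bar z^{-m}
=F(\bar z)\sum_{m_1+\cdots+m_N=0}z^m\bar z^{-m}.
\end{equation}
Here $F(z)$ is the function
$F_T^{V_1,\ldots,V_N}(z_1,\ldots,z_N,\lambda,\omega,\mu,k)$ of \cite{ESV}.
It depends on the $c$-components of $\lambda$ and $\mu$ only through the
factor $q^{-2(\lambda,\mu)}$.

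\medskip\noindent{\bf Remark.} In the definition in \cite{ESV} we attach
$z_i$ to $V_i$ throughout, and we read the argument
$(-\mu-\rho,-k-{\rm h})$ as the affine weight
$-\widetilde\mu-\widetilde\rho$.

\section{The second trace formula}

\subsection{The formula}

For $\sigma\in\h$, let $I_\sigma=\bigoplus_\beta U^+[\beta]^*$ be the
$U(\b_+)$-module in which $U^+[\beta]^*$ has weight $\sigma-\beta$ and
$(an)(u)=n(ua)$ for $a\in U^+$. We call $(\rho,\beta)$ the \emph{depth} of
this component, and use the same word for Verma modules. Put
$\epsilon(n)=n(1)$.

For a weight vector $v\in V$ there is a unique $U(\b_+)$-homomorphism
$$
\psi^v:I_{\sigma+\wt v}\to I_\sigma\hot V\qquad\text{with}\qquad
(\epsilon\ot1)\psi^vn=\epsilon(n)v .
$$
To see this, consider the endomorphism $\iota$ of
$I_\sigma\hot V=\operatorname{Hom}(U^+,V)$ given by
$(\iota f)(u)=(\epsilon\ot1)\Delta(u)f$. It turns the diagonal action of
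$U^+$ into the action on the first factor. It is triangular with diagonal
entries $q_V^\beta$, hence invertible. So $\psi^vn=\iota^{-1}(n\ot v)$.
This map is independent of $\sigma$, its entries are universal in $v$, and
\begin{equation}\label{psi}
\psi^vn=q^{-(\beta,\wt v)}\,n\ot v+\text{deeper terms},\qquad
n\in U^+[\beta]^* .
\end{equation}
By uniqueness, $\psi^v\psi^w=\psi^{v\ot w}$.

Let $\tau_y:I_\sigma\to I_{\sigma+\nu}$ multiply $U^+[\beta]^*$ by
$q^{-(y,\beta)}$, and let
$\ch(\mu)=\sum_\beta\dim U^+[\beta]\,q^{-2(\mu,\beta)}$. Define
\begin{align*}
L^v(\lambda)&=\K_T^{IV}(\lambda-h^{(I)}-h^{(V)})^{-1}\,\psi^v:\quad
I_{\sigma+\wt v}\to I_\sigma\hot V,\\
H(\lambda)&=\ch(\mu)^{-1}q^{-2(\lambda,\mu)-(\sigma,\mu_\perp)}\,
\tau_{B\mu+\mu_\l}:\quad I_\sigma\to I_{\sigma+\nu}.
\end{align*}
The operator $L^v$ preserves total $\l$-weight, and at each order in
$s^{-1}$ it reduces depth by a bounded amount. The operator $H$ contributes
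$p^{-m}$ in depth $m$. So the traces below converge formally and are
cyclic.

\begin{theo}\label{T:2nd}
For weight vectors $v\in V$ and $w\in W$,
\begin{gather}
L^v(\lambda-h^{(W)})\,L^w(\lambda)
=\K_T^{VW}(\lambda-h^{(V)}-h^{(W)})^{-1}L^{v\ot w}(\lambda),\label{L1}\\
L^v(\lambda')\,H(\lambda)
=q^{-(\mu+B\mu,\wt v)}\,H(\lambda-h^{(V)})\,L^v(\lambda').\label{L2}
\end{gather}
If $\wt v=\nu$, then for every $\sigma$
\begin{equation}\label{L3}
G_V(\lambda,\mu)\,v=\Tr_{I_\sigma}\big(L^v(\lambda)H(\lambda)\big).
\end{equation}
\end{theo}

\subsection{The proof}

Formula (\ref{L3}) comes from one trace over $I\ot M$, in which the two
spaces are coupled by $\R^{-1}$. Tracing over $M$ first produces the twist
in $\lambda$ (Lemma \ref{L:M}). Tracing over $I$ first produces the
intertwiner (Lemma \ref{L:I}).

For any weight $\varkappa$ and any $\xi\in M_\varkappa\hot V$ of weight
$\varkappa'$, let $\phi_\xi$ be the $U(\b_-)$-homomorphism
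$M_{\varkappa'}\to M_\varkappa\hot V$ that sends $x_{\varkappa'}$ to $\xi$.
Put
$$
t(\xi)=\delta_T(\lambda)\Tr_{M_\varkappa}(\phi_\xi\,g)\quad
\text{if }\varkappa'=B\varkappa,\qquad t(\xi)=0\quad\text{otherwise}.
$$
Thus $G_Vv=t(\Phi^vx_{B\kappa})$. Each order of $t(\xi)$ in $s^{-1}$
involves finitely many components of $\xi$. Let $\pi$ be the projection of
$V$ onto its subspace of $\l$-weight zero.

\begin{lem}\label{L:M}
For $a\in\l$, define an operator on $\bigoplus_\sigma I_\sigma\ot V$ by
$$
Z_a(n\ot v)=\sum_{\varkappa\in a+\l^\perp}
(1\ot t)\big((\R^{IM})^{-1}(n\ot x_\varkappa\ot v)\big).
$$
Then
$Z_a=q^{2(\lambda,a+\rho)}(q^{-a}\ot\pi)\,
\K_T(\lambda-h^{(I)}-h^{(V)})^{-1}$.
The same holds for $a=\kappa_\l$.
\end{lem}

\begin{proof}
Let $\eta$ and $\zeta$ be the $\l$-weights of $v$ and of $n\ot v$. A term
of $\R^{-1}$ of weight $(\beta,-\beta)$ contributes only if
$\beta_\l=\eta$, and then for a single $\varkappa$. So the sum is finite.

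Replacing $\varkappa$ by $\varkappa+a$ conjugates the action of $U^-$ on
$M_\varkappa\ot V$ by $q_V^a$. It also multiplies $g$ by $q^{2(\lambda,a)}$
and $q^{-\Omega}$ by $q^{-(a,\wt n)}$. Hence
$Z_a=q^{(a,2\lambda-\zeta)}Z_0$, and it suffices to treat $a=0$.

Let $b\in U(\b_-)$ have weight $-\beta$, and let
$r_b:M_{\varkappa-\beta}\to M_\varkappa$ be the $U(\b_-)$-homomorphism
sending $x_{\varkappa-\beta}$ to $bx_\varkappa$. On generators one checks
$$
\phi_{bx_\varkappa\ot v}=r_b\,\phi_{x_{\varkappa-\beta}\ot v},\qquad
g\,r_b=r_{B(b)}\,g,\qquad \phi_\xi\,r_b=\phi_{\Delta(b)\xi}.
$$
Moving $r_b$ around the trace therefore gives
$$
t(bx_\varkappa\ot v)=t\big(\Delta(B(b))(x_{\varkappa-\beta}\ot v)\big).
$$
Apply this to the second factor of $\R^{-1}$. Since $\R$ is
$B\ot B$-invariant and $(\R^{I,MV})^{-1}=(\R^{IM})^{-1}(\R^{IV})^{-1}$, we
get on $n\ot v$
\begin{equation}\label{rec}
Z_0=B_I^{-1}Z_{-\eta}\,\R^{-1}B_I
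=q^{-(\eta,2\lambda-\zeta)}\,B_I^{-1}Z_0\,\R^{-1}B_I .
\end{equation}
By the inverse of (\ref{abrr}), the operator
$q^{2(\lambda,\rho)}\pi\K_T(\lambda-\zeta)^{-1}$ satisfies the same
equation as $Z_0$. Both operators vanish unless $\deg v\in\Z_{\ge0}$. We
compare them by induction on $\deg v$.

Let $\deg v=0$. Both vanish unless $\eta=0$. In that case only $\beta=0$
and $\varkappa=(B-1)^{-1}\wt v$ contribute. The map
$\phi_{x_\varkappa\ot v}$ sends $ux_{B\varkappa}$ to $ux_\varkappa\ot v$
plus terms of smaller depth. So its trace cancels $\delta_T$, and
$$
Z_0(n\ot v)=q^{2(\lambda,\rho)-(\varkappa,\wt n)}\,n\ot v .
$$
This agrees with (\ref{K0}), because $(1-B)^{-1}+(1-B^{-1})^{-1}=1$.

Let $\deg v>0$. The terms of $\R^{-1}$ other than $q^{-\Omega}$ lower
$\deg v$. By induction, the difference of the two operators satisfies
(\ref{rec}) with $q^{-\Omega}$ in place of $\R^{-1}$. The scalar in
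(\ref{rec}) is divisible by $s^{-1}$, so the difference is zero.
\end{proof}

\begin{lem}\label{L:I}
Let $\wt v=\nu$ and $y=-B\kappa-2\rho$. Then
$$
\Tr_{I_\sigma}\big((\R^{IM})^{-1}\psi^v\tau_y\big)\,x_\kappa
=q^{-(\sigma,\kappa)}\ch(\mu)\;\Phi^vx_{B\kappa}.
$$
\end{lem}

\begin{proof}
The left side has weight $B\kappa$. Its components converge, since
$q^{-\Omega}$ and $\tau_y$ together contribute $p^{-m}$ in depth $m$. By
(\ref{psi}), its leading term is $x_\kappa\ot v$ times
$$
\sum_\beta\dim U^+[\beta]\;
q^{-(\sigma-\beta,\kappa)-(\beta,\nu)-(\beta,y)}
=q^{-(\sigma,\kappa)}\ch(\mu).
$$
The intertwining property of $\psi^v$ and the definition of $\tau_y$ give
$$
(\R^{IM})^{-1}\psi^v=\R^{VM}\psi^v(\R^{IM})^{-1},\qquad
(\R^{IM})^{-1}\tau_y=\tau_y\,q_M^{y}(\R^{IM})^{-1}q_M^{-y-\nu}.
$$
Move $(\R^{IM})^{-1}$ once around the trace. As $-y-\nu=\kappa+2\rho$, we
find that the left side solves (\ref{sing}). Lemma \ref{L:sing} now
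applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2nd}]
Apply $t$ to Lemma \ref{L:I}. If $x_\kappa$ is replaced on the left by
$x_\varkappa$ for another $\varkappa\in\kappa+\l^\perp$, the resulting terms
have weight $\varkappa+\nu\ne B\varkappa$ and are killed by $t$. So we may
sum over $\varkappa$, and Lemma \ref{L:M} gives
$$
q^{-(\sigma,\kappa)}\ch(\mu)\,G_Vv
=q^{-2(\lambda,\mu)}\Tr_{I_\sigma}
\big(q_I^{-\kappa_\l}\,\pi L^v(\lambda)\tau_y\big).
$$
The trace has $\l$-weight zero even without $\pi$. Since
$y-\kappa_\l=B\mu+\mu_\l$, this is (\ref{L3}).

For (\ref{L1}), note that $\psi^v$ intertwines $\K_T^{IW}$ with
$\K_T^{IV,W}$. So the left side is
$(\K_T^{IV,W}\K_T^{IV})^{-1}\psi^{v\ot w}$, with both twists taken at
$\lambda-h^{(I)}-h^{(V)}-h^{(W)}$. By (\ref{coc}) this is the right side.

For (\ref{L2}), put the one-dimensional $U(\b_+)$-module $\C_\nu$ in the
first factor of (\ref{coc}). By (\ref{K0}), a twist with first factor
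$\C_\nu$ acts as $q^{B\mu_\perp}$ on the second factor. Also
$\C_\nu\ot I_\sigma=I_{\sigma+\nu}$. Combining this with the
$\l$-invariance of $\K_T$, we get for $x=B\mu+\mu_\l$
$$
\K_T^{-1}(\tau_x\ot q^x)=(\tau_x\ot q^{2\mu_\l})\,\K_T^{-1}.
$$
Since $\psi^v$ preserves weights,
$\psi^v\tau_x=q^{-(x,\wt v)}(\tau_x\ot q^x)\psi^v$. Therefore
$L^v\tau_x=q^{-(x,\wt v)}(\tau_x\ot q^{2\mu_\l})L^v$. Restoring the scalar
factor of $H$ gives (\ref{L2}).
\end{proof}

\section{The Macdonald-Ruijsenaars equations}

\subsection{The equations}

Let $W$ be a module with degrees in $a+\Z_{\ge0}$ for some $a$, finite
dimensional in each degree. Integrable lowest weight modules are of this
kind. Write $\chi_W(q^x)=\Tr_W(q^x)$.

\begin{theo}[MR equations]\label{T:MR}
$$
\sum_{\eta\in\h}\Tr_{W[\eta]}\big(\RR_T^{[W,N\ldots1]}(\lambda)\big)\,
F(\lambda+\eta,\mu)=\chi_W(q^{-2B\mu})\,F(\lambda,\mu).
$$
\end{theo}

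\begin{theo}[Dual MR equations]\label{T:DMR}
Suppose that $W\simeq W^B$, so that $B$ acts on $W$. Then
$$
\sum_{\eta\in\h}\Tr_{W[\eta]}\big(B_W^{-1}\RR^{[W,*1\ldots*N]}(\mu)\big)\,
F(\lambda,\mu+\eta)=\Tr_W(q^{-2\lambda}B^{-1})\,F(\lambda,\mu).
$$
\end{theo}

Written out,
$\RR_T^{[W,N\ldots1]}(\lambda)=
\RR_T^{W1}(\lambda+h^{(2\ldots N)})\cdots\RR_T^{WN}(\lambda)$.
A shift of $\lambda$ by $ac$ multiplies $F$ by $q^{-2ka}$, and the level of
$W$ shifts $\omega$. The same holds for $\mu$, with $k$ and $\omega$
exchanged. In this way one recovers the operators of
\cite[Section 5]{ESV}.

\medskip\noindent{\bf Remark 1.} The eigenvalue printed in \cite{ESV} is
$\chi_W(q^{-2\mu})$. It agrees with ours if $W\simeq W^B$ or $B\mu=\mu$. In
general $B\mu$ is needed already at leading order: by (\ref{K0}), the
diagonal part of $\RR_T$ on $W[\eta]\ot V[\nu]$ is
$q^{-2(\eta,B\mu_\perp)}$ modulo $s^{-1}$.

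\medskip\noindent{\bf Remark 2.} Our $B_W^{-1}$ is the intertwiner
$W\to W^B$ that \cite{ESV} calls $B$. It has to stand on the left, so that
the shift $\eta$ is the weight on which the R-matrices act.

\subsection{The proofs}

By (\ref{block}) and (\ref{red}), both theorems reduce to the case of one
module $V$.

\begin{proof}[Proof of Theorem \ref{T:MR}]
It suffices to prove the equation for $G_Vv$, where $\wt v=\nu$. Let $w_i$
be a basis of $W$ with weights $\eta_i$. Write $L^{w_j}=\sum_iL_{ij}\ot w_i$,
and let $\R_{ij}$ and $\RR_{ij}$ be the entries of $\R^{WV}$ and
$\RR_T^{WV}$. They are operators on $V$. Since $L$ commutes with the
braiding, (\ref{L1}) gives
$$
\RR_T^{WV}(\lambda-h^{(W)}-h^{(V)})\,L^{w_l}(\lambda-h^{(V)})L^v(\lambda)
=\sum_jL^{\R_{jl}v}(\lambda-h^{(W)})L^{w_j}(\lambda).
$$
Take the coefficient of $w_i$ and apply $\pi$. Replace $\lambda$ by
$\lambda+\eta_i$, multiply on the right by $H(\lambda+\eta_i)$, and use
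(\ref{L2}). The result is the matrix identity $AP=P'A$, where
\begin{align*}
A_{ji}&=L_{ij}(\lambda+\eta_i)&&:\ I_0\to I_{-\eta_j},\\
P_{ji}&=\pi\,\RR_{ij}(\lambda)L^v(\lambda+\eta_i)H(\lambda+\eta_i)
&&:\ I_0\to I_0\ot V,\\
P'_{lj}&=q^{-(\mu+B\mu,\eta_j)}\,\pi L^{\R_{jl}v}(\lambda)H(\lambda)
&&:\ I_{-\eta_j}\to I_{-\eta_l}\ot V.
\end{align*}
Grade the summand with index $i$ by depth plus $\deg w_i$. The three
matrices preserve this grading, and its components are finite dimensional.
Modulo $s^{-1}$ the twist is diagonal, so by (\ref{psi}) the matrix $A$ is
triangular with invertible diagonal. Hence $A$ is invertible and
$\Tr P=\Tr P'$. By (\ref{L3}) and $\R_{jj}v=q^{(\eta_j,\nu)}v$, this says
$$
\sum_i\RR_{ii}(\lambda)\,G_V(\lambda+\eta_i,\mu)v
=\sum_jq^{(\nu-\mu-B\mu,\eta_j)}\,G_V(\lambda,\mu)v .
$$
It remains to note that $\nu-\mu-B\mu=-2B\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:DMR}]
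Write $W=Y^*$, and let $y$ run over a weight basis of $Y$. The degrees of
$Y$ are bounded above, so $\R^{YV}$ acts by finite sums. The map
$$
\textstyle\bigoplus_y\Phi^y:\ \bigoplus_yM_{\kappa+\wt y}\to M_\kappa\ot Y
$$
is injective, since the summands are irreducible and the images of their
generators are linearly independent. Comparing graded dimensions shows that
it is bijective.

Let $\wt v=\nu$. We compute
$\delta_T\Tr_{M_\kappa\ot Y}\big(\R^{VY}\Phi^v(g\ot g)\big)$ in two ways.
In a product basis, only the factor $q^\Omega$ of $\R$ and the weights of
$Y$ lying in $\l$ contribute. As $G_Vv$ has $\l$-weight zero, the answer is
$\Tr_Y(g)\,G_V(\mu)v$. On the other hand, $(g\ot g)\Phi^y=\Phi^{By}g$ and
$\R^{VY}\JJ^{VY}=\JJ^{YV}\RR^{YV}$. So (\ref{fusPhi}) gives the diagonal
blocks in the decomposition above, and
$$
\Tr_Y(g)\,G_V(\mu)v=\sum_yG_V(\mu')\,
\big\langle y^*,\RR^{YV}(B\mu')(By\ot v)\big\rangle,\qquad
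\mu'=\mu-\wt y .
$$
Regard $G_V$ as an element of $V\ot V^*$, so that
$F=\QQ(B\mu)_{V^*}^{-1}G_V$. With $\mu'=\mu+\eta$, the identity becomes
$$
\Tr_W(g^{-1})\,G_V(\mu)=\sum_\eta
\Tr_{W[\eta]}\big(B_W^{-1}\RR^{YV}(B\mu')^\top\big)\,G_V(\mu').
$$
On the components that occur here, (\ref{Q2}) reads
$$
\RR^{YV}(B\mu')^\top=\QQ(B\mu)_{V^*}\,\QQ(B\mu')_W\;\RR^{WV^*}(\mu)\;
\QQ(\mu')_W^{-1}\,\QQ(B\mu')_{V^*}^{-1}.
$$
The factors acting on $W$ cancel in the trace, because
$B^{-1}\QQ(B\mu')=\QQ(\mu')B^{-1}$. The factors acting on $V^*$ turn $G_V$
into $F$.
\end{proof}

\section{The qKZB equations and their duals}

\subsection{The equations}

Let $\Gamma_j$ shift $\lambda$ by $h^{(j)}$, and let $\Gamma_{*j}$ shift
$\mu$ by $h^{(*j)}$. Put $\lambda_j=\lambda+h^{(j+1\ldots N)}$ and
$$
D_j=q^{|\mu_{j-1}|^2-|\mu_j|^2},\qquad
D_j^\vee=q^{|\lambda_j|^2-|\lambda_{j-1}|^2}.
$$

\begin{theo}[qKZB equations]\label{T:KZB}
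For $X=(N\ldots j+1)$ and $Y=(j-1\ldots1)$,
$$
F=D_j\;\RR_T^{[X,j]}(\lambda)^{-1}\,\Gamma_j\,
\RR_T^{[j,Y]}(\lambda+h^{(X)})\,F .
$$
\end{theo}

\begin{theo}[Dual qKZB equations]\label{T:DKZB}
For $X=(*1\ldots*(j-1))$ and $Y=(*(j+1)\ldots*N)$,
$$
F=D_j^\vee B_j^{-1}\;\RR^{[X,*j]}(\mu)^{-1}\,\Gamma_{*j}B_{*j}^{-1}\,
\RR^{[*j,Y]}(\mu+h^{(X)})\,F .
$$
\end{theo}

Let us restate these for loop modules. Let $\Gamma'_j$ and $\Gamma'_{*j}$
be the shifts by the weights of the finite dimensional modules. Because of
the factor $q^{-2(\lambda,\mu)}$, the operator $\Gamma_j$ is $\Gamma'_j$
combined with $z_j\mapsto z_j/p$. Likewise $\Gamma_{*j}$ is $\Gamma'_{*j}$
combined with $\bar z_j\mapsto\bar z_j/s$. Moreover, $B_j^{-1}B_{*j}^{-1}$
replaces $V_j$ by $V_j^B$. Using (\ref{loop}), take the constant term in
$\bar z$ in the first theorem and the constant term in $z$ in the second.
This gives the equations of \cite[Section 6]{ESV}:
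\begin{align*}
F(\ldots,pz_j,\ldots)&=D_j\,\RR_T^{[X,j]}(\lambda)^{-1}\Gamma_j'\,
\RR_T^{[j,Y]}(\lambda+h^{(X)})\,F(z),\\
F(\ldots,sz_j,\ldots)&=D_j^\vee\,\RR^{[X,*j]}(\mu)^{-1}\Gamma_{*j}'\,
\RR^{[*j,Y]}(\mu+h^{(X)})\,F^{\ldots,V_j^B,\ldots}(z).
\end{align*}
The inverse R-matrices are evaluated at $pz_j$ and $sz_j$, respectively. In
the second line $\RR^{[*j,Y]}$ acts on $(V_j^B)^*$, and the shift is
$B^{-1}$ of the weight in that module.

\medskip\noindent{\bf Remark.} Three details differ from the printed
version. In the principal gradation the steps are $q^{2k/{\rm h}}$ and
$q^{2\omega/{\rm h}}$, so that $q^{2k}$ and $q^{2\omega}$ are the steps of
$z_j^{\rm h}$. The inverse R-matrices carry the shifted spectral parameter,
as in \cite{S}. The cross terms in $D_j^\vee$ are $q^{-2\Omega_\l}$, as in
\cite{EV}.

\subsection{The proofs}

We first treat two factors, and then deduce both theorems together.

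\begin{lem}\label{L:two}
For $N=2$,
$$
\RR_T^{21}(\lambda)F=q^{|\mu|^2-|\mu_1|^2}\,\Gamma_1F,\qquad
\RR^{*1*2}(\mu)F=d_2^{-1}\,\Gamma_{*2}B_{*2}^{-1}F .
$$
\end{lem}

\begin{proof}
Let $v\in V_1$ and $w\in V_2$ have total weight $\nu$. By (\ref{L3}) and
(\ref{L1}),
$$
\Gamma_2(\K_T^{12})^{-1}G_{V_1\ot V_2}(v\ot w)
=\Tr\big(L^v(\lambda)L^w(\lambda+h^{(2)})H(\lambda+h^{(2)})\big).
$$
Move $L^w$ past $H$ by (\ref{L2}), and then around the trace. On the values
of the trace, $\lambda+h^{(2)}=\lambda-h^{(1)}$. Since (\ref{L3}) holds for
every $\sigma$, we get
$$
\Gamma_2(\K_T^{12})^{-1}G_{V_1\ot V_2}
=(\K_T^{21})^{-1}G_{V_2\ot V_1}\,q_2^{-\mu-B\mu}.
$$
With (\ref{phi}), this gives
\begin{align*}
\Gamma_2\RR_T^{21}\varphi
&=\Gamma_2(\K_T^{12})^{-1}G_{V_1\ot V_2}\,\R^{21}\K^{21}(B\mu)\\
&=(\K_T^{21})^{-1}G_{V_2\ot V_1}\,q_2^{-\mu-B\mu}\,\R^{21}\K^{21}(B\mu)
=\varphi\;q^{|\mu|^2-|B\mu+h^{(2)}|^2}.
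\end{align*}
The last step is (\ref{abrr}) for the trivial automorphism, with parameter
$B\mu$ and total weight $\nu$. The first identity follows, because
$B\mu+\wt w=\mu-\wt v$ and $\Gamma_2^{-1}=\Gamma_1$ on $\l$-weight zero.

For the second identity, let $v\ot Bw$ have weight $\nu$, and put
$\mu'=\mu+\wt w$. Moving $\Phi^{Bw}$ around the Verma trace gives
$$
\Psi^{V_1,V_2}(\mu)(v\ot Bw)=g_2\,\Psi^{V_2,V_1}(\mu')(w\ot v).
$$
By (\ref{abrr}), $\JJ_T^{-1}g_2=d_2(\K_T^{21})^{-1}$ on $\l$-weight zero.
This can be applied term by term, since $g_2$ and $d_2$ preserve degrees.
Also $\delta_T\Psi^{V_2,V_1}=G\,\JJ^{21}=G\,\K^{21}\RR^{12}$. Hence, by
(\ref{phi}),
$$
\varphi(\mu)(v\ot Bw)=d_2\,\varphi(\mu')\,\RR^{12}(B\mu')(v\ot w).
$$
Tensor this with the identity
$$
\QQ^{12}(\mu)^{-1}(v^*\ot Bw^*)=B_{*2}\,\QQ^{21}(\mu')^{-1}(v^*\ot w^*)
$$
and sum over $v$ and $w$. By (\ref{Q2}) at $\mu'$, the result is
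$F=d_2B_{*2}\Gamma_{*2}^{-1}\RR^{*1*2}F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:KZB} and \ref{T:DKZB}]
We write the argument for the word $N\ldots1$. For the dual equations,
replace this word by $*1\ldots*N$, and replace $\lambda$, $\K_T$, $\RR_T$,
$\Gamma_i$ by $\mu$, $\K$, $\RR$, $\Gamma_{*i}B_{*i}^{-1}$.

Cut the word as $XY$ between the labels $i$ and $i+1$, where $0\le i\le N$.
Apply Lemma \ref{L:two} to the modules $V_i\ot\cdots\ot V_1$ and
$V_N\ot\cdots\ot V_{i+1}$. On $F$ we have
$\Gamma_Y\K_T^{X|Y}=\K_T^{Y|X}\Gamma_Y$, because
$\lambda+h^{(X)}=\lambda-h^{(Y)}$. In the dual case the same relation
follows from $\mu+h^{(X)}=B\mu-h^{(Y)}$. So (\ref{red}) and (\ref{block})
give
$$
\RR_T^{[X,Y]}F=e_X\,\Gamma_YF .
$$
Here $e_X=q^{|\mu|^2-|\mu_i|^2}$, and in the dual case
$e_X=q^{|\lambda|^2-|\lambda_i|^2}B_{i+1}^{-1}\cdots B_N^{-1}$. In both
cases $e_X$ acts on the other group of factors and depends on the other
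variable. It commutes with all the twists, R-matrices and shifts involved.

Now write the word as $XjY$ and compare the cuts on either side of $j$:
$$
\Gamma_j\,\RR_T^{[Xj,Y]}F=e_{Xj}e_X^{-1}\,\RR_T^{[X,jY]}F .
$$
By definition,
$$
\RR_T^{[Xj,Y]}=\RR_T^{[X,Y]}(\lambda)\,\RR_T^{[j,Y]}(\lambda+h^{(X)}),\qquad
\RR_T^{[X,jY]}=\RR_T^{[X,Y]}(\lambda+h^{(j)})\,\RR_T^{[X,j]}(\lambda).
$$
Cancel $\RR_T^{[X,Y]}(\lambda+h^{(j)})$ and apply
$\RR_T^{[X,j]}(\lambda)^{-1}$. This is allowed by Section \ref{S:conv},
since in every $\R^{ab}$ that occurs, $a$ precedes $b$ in the word. Finally,
$e_Xe_{Xj}^{-1}$ equals $D_j$, and in the dual case $D_j^\vee B_j^{-1}$.
\end{proof}

\section{The symmetry}

Let $T=1$, and identify $V^{**}$ with $V$ as a vector space.

\begin{theo}\label{T:sym}
After the two groups of tensor factors are interchanged,
$$
F^{V_1,\ldots,V_N}(\lambda,\mu)=F^{V_N^*,\ldots,V_1^*}(\mu,\lambda).
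$$
\end{theo}

By (\ref{loop}), for loop modules this is the identity of
\cite[Section 7]{ESV}.

\begin{proof}
By (\ref{red}) we may assume $N=1$. View the two sides as operators $F$ and
$F'$ on $V[0]$. By (\ref{L3}) they have the form $q^{-2(\lambda,\mu)}f$ and
$q^{-2(\lambda,\mu)}f'$, where $f$ and $f'$ are power series in the
$q^{-2(\lambda,\alpha_i)}$ and $q^{-2(\mu,\alpha_i)}$ with constant term
$1$. The coefficients of the MR operators have weight zero, so they act in
the same way on $V$ and on $V^{**}$. Hence both $F$ and $F'$ satisfy the
equations of Theorems \ref{T:MR} and \ref{T:DMR}.

A solution $\sum_{\beta\ge0}q^{-2(\lambda,\mu+\beta)}f_\beta(\mu)$ of the
MR equations is determined by $f_0$. Indeed, on $V[0]$ the operator
$\Tr_{W[\eta]}\RR^{WV}$ has constant term $\dim W[\eta]$. So if $f_0=0$ and
$\beta$ is minimal with $f_\beta\ne0$, then
$$
\big(\chi_W(q^{-2(\mu+\beta)})-\chi_W(q^{-2\mu})\big)f_\beta=0 .
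$$
Take $W$ irreducible with lowest weight $-\rho$. The first factor then has
leading coefficient $q^{2(\rho,\beta)}-1\ne0$, a contradiction. The same
argument applies to the dual equations.

Write $\infty$ in place of a variable to denote the constant term in that
variable. The dual MR operators commute with left multiplication by
functions of $\lambda$. So uniqueness for the dual equations gives
$$
f'(\lambda,\mu)=f'(\lambda,\infty)\,f(\lambda,\infty)^{-1}f(\lambda,\mu).
$$
Setting $\lambda=\infty$ yields $f'(\infty,\mu)=f(\infty,\mu)$. Uniqueness
for the MR equations now gives $F'=F$.
\end{proof}

\begin{thebibliography}{JKOS}
\small
\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche,
Universal solutions of quantum dynamical Yang-Baxter equations,
Lett. Math. Phys. 44 (1998), 201--214.

\bibitem[DRS]{DRS} H. De Clercq, N. Reshetikhin, J. Stokman, Graphical
calculus for quantum vertex operators, II: $q$-KZB and coordinate
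Macdonald-Ruijsenaars equations, arXiv:2411.17306.

\bibitem[D]{D} V. Drinfeld, On almost cocommutative Hopf algebras,
Leningrad Math. J. 1 (1990), 321--342.

\bibitem[ESS]{ESS} P. Etingof, T. Schedler, O. Schiffmann, Explicit
quantization of dynamical r-matrices for finite dimensional semisimple Lie
algebras, J. Amer. Math. Soc. 13 (2000), 595--609.

\bibitem[ES]{ES} P. Etingof, O. Schiffmann, Twisted traces of quantum
intertwiners and quantum dynamical R-matrices corresponding to generalized
Belavin-Drinfeld triples, Comm. Math. Phys. 218 (2001), 633--663.

\bibitem[ESV]{ESV} P. Etingof, O. Schiffmann, A. Varchenko, Traces of
intertwiners for quantum groups and difference equations, II,
arXiv:math/0207157.

\bibitem[EV]{EV} P. Etingof, A. Varchenko, Traces of intertwiners for
quantum groups and difference equations, I, Duke Math. J. 104 (2000),
391--432.

\bibitem[FR]{FR} I. Frenkel, N. Reshetikhin, Quantum affine algebras and
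holonomic difference equations, Comm. Math. Phys. 146 (1992), 1--60.

\bibitem[JKOS]{JKOS} M. Jimbo, H. Konno, S. Odake, J. Shiraishi, Quasi-Hopf
twistors for elliptic quantum groups, Transform. Groups 4 (1999), 303--327.

\bibitem[K]{K} M. Kashiwara, On crystal bases of the $q$-analogue of
universal enveloping algebras, Duke Math. J. 63 (1991), 465--516.

\bibitem[S]{S} Y. Sun, Traces of intertwiners for quantum affine algebras
and difference equations (after Etingof-Schiffmann-Varchenko),
arXiv:1609.09038.
\end{thebibliography}

\end{document}
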